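# Lovász's conjecture on bounded-degree test graphs fails in every positive dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Čukić and Kozlov proved that $\mathrm{Hom}(T,K_{d+k+2})$ is $k$-connected whenever $T$ has maximum degree at most $d$. Lovász conjectured the converse: if $\mathrm{Hom}(T,H)$ is $k$-connected or empty for all such $T$, then $\chi(H)\ge d+k+2$. We construct finite counterexamples for every $d\ge3$ and $k\ge1$. For $k\ge12d$, the conjectured bound fails by at least $d/3-O(\sqrt d)$. The case $k=0$ remains open.

## 1. Introduction

Graphs are finite and simple unless loops are mentioned. A cell of the polyhedral complex $\mathrm{Hom}(T,H)$ assigns a nonempty *list* of vertices of $H$ to each vertex of $T$, so that the lists of adjacent vertices are completely joined.

Let $f(d,k)$ be the least chromatic number of a graph $H$, with at least one edge, such that $\mathrm{Hom}(T,H)$ is $k$-connected or empty whenever $\Delta(T)\le d$. The theorem of Čukić and Kozlov [7], conjectured in [1] and given a short proof by Engström [9], yields $f(d,k)\le d+k+2$.

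**Conjecture** (Lovász; see [14, Conjecture 6.2.7]). $f(d,k)\ge d+k+2$.

The case $d=1$ is Lovász's theorem [15]: if $\mathrm{Hom}(K_2,H)$ is $k$-connected, then $\chi(H)\ge k+3$. The case $d=2$ follows from the theorem of Babson and Kozlov on odd cycles [2]. Brightwell and Winkler [5] proved $f(d,0)\ge(d+3)/2$, and the case $k=0$ was verified for sparse random graphs in [11]. Hoory and Linial [13] refuted a different conjecture, of Björner and Lovász, which concerns a single test graph. To my knowledge, no case of the conjecture above with $d\ge3$ and $k\ge1$ had been decided. We decide all of them.

**Theorem 1.** *Let $d\ge3$ and $k\ge1$. There is a finite graph $H$ with $\chi(H)\le d+k+1$ such that, whenever $\Delta(T)\le d$, the complex $\mathrm{Hom}(T,H)$ is empty if $T$ has a triangle and is $k$-connected otherwise.*

Changing the additive constant does not repair the conjecture.

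**Theorem 2.** *If $d\ge4$ and $k\ge12d$, then $f(d,k)\le k+\frac23d+4\sqrt d+3$.*

Test graphs of higher degree do, however, force more colours.

**Theorem 3.** *If $d,k\ge1$, then $f(d,k)\ge k+3+\lfloor\log_2d\rfloor$.*

Thus, for $k\ge1$, the conjecture holds exactly when $d\le2$. Moreover, $f(3,k)=k+4$ and $f(4,k)=k+5$.

The proof of Theorem 1 uses a Brooks-type sharpening of the Čukić–Kozlov theorem. The *crown* $\mathrm{Cr}=K_{d+1}\times K_2$ has vertices $a_0,\dots,a_d,b_0,\dots,b_d$, with $a_i\sim b_j$ exactly when $i\ne j$.

**Theorem 4.** *Let $d\ge3$ and $q\ge d+2$. If $T$ is connected and triangle-free, $\Delta(T)\le d$, and $T\not\cong\mathrm{Cr}$, then $\mathrm{Hom}(T,K_q)$ is $(q-d-1)$-connected.*

Nilakantan and Shukla [17] showed that the crown is a true exception.

Our main tool is Theorem 4.2, which turns a local labelling rule into a finite target graph. For Theorem 1 we use a rule that removes the exceptional behaviour of the crown. For Theorem 2 we use a rule that kills homotopy groups, after showing that these groups are supported on subgraphs of bounded size.

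The method does not reach $k=0$. There the exceptions are not of bounded size, since every covering graph of $K_{d+1}$ has an isolated $(d+1)$-colouring.

## 2. Preliminaries

We write $\hom(T,H)$ for the set of homomorphisms, $\times$ for the categorical product, and $T|S$ for an induced subgraph. For a simplicial complex $K$, let $K^\circ$ be its 1-skeleton with a loop at every vertex. Put $T[n]=T\times(\Delta^n)^\circ$. This graph replaces each vertex of $T$ by twins in *layers* $0,\dots,n$.

Homomorphisms $\varphi,\psi:T\to H$ are *adjacent* if $u\sim v$ implies $\varphi(u)\sim\psi(v)$. Let $\mathrm{Cl}(T,H)$ be the clique complex of this relation. A set of homomorphisms is a clique exactly when it lies in a cell of $\mathrm{Hom}(T,H)$. This gives the standard natural homotopy equivalences (cf. [8])

$$\mathrm{Hom}(T,H)\simeq\mathrm{Cl}(T,H)\simeq X_H(T),$$

where $X_H(T)$ is the simplicial set $n\mapsto\hom(T[n],H)$. A simplicial map $K\to\mathrm{Cl}(T,H)$ is the same as a homomorphism $T\times K^\circ\to H$.

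A *folding* of $G$ onto an induced subgraph $G'$ is a map $r:V(G)\to V(G')$ that fixes $G'$ and satisfies $N(v)\subseteq N(r(v))$ for all $v$. It is a homomorphism adjacent to the identity. Hence $\mathrm{Hom}(G,H)\to\mathrm{Hom}(G',H)$ is a homotopy equivalence, even if $H$ has loops. In particular, $T[n]$ folds onto $T$.

The next lemma is an argument of Csorba and Malen [16].

**Lemma 2.1.** *Suppose that every set of at most $d+j$ vertices of $H$ has a common neighbour. If $v\in T$ has degree at most $d$, then restriction is a homotopy equivalence from $\mathrm{Hom}(T,H)$ onto its image $Y\subseteq\mathrm{Hom}(T-v,H)$, and $Y$ contains the $j$-skeleton. Consequently, $\mathrm{Hom}(T,H)$ is $(j-1)$-connected if $T$ is $d$-degenerate.*

*Proof.* A cell of $Y$ has a largest extension, in which $v$ receives all common neighbours of the lists on $N(v)$. This extension is adjoint to restriction as a map of face posets, so restriction is a homotopy equivalence. In a cell of dimension at most $j$, the lists on $N(v)$ have total size at most $d+j$, so the cell lies in $Y$. The last assertion follows by induction. ∎

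## 3. Proof of Theorem 4

Put $j=q-d-1\ge1$, and suppose that $\mathrm{Hom}(T,K_q)$ is not $j$-connected. By Lemma 2.1, $T$ is not $(d-1)$-degenerate, so it is $d$-regular. We show that every vertex $v$, with neighbourhood $W=\{w_1,\dots,w_d\}$, has the following property.

$(*)$ *There are exactly $d$ vertices at distance two from $v$. They can be named $x_1,\dots,x_d$ so that $x_i\sim w_l$ exactly when $i\ne l$.*

The graph $T-v$ is $(d-1)$-degenerate, so $X=\mathrm{Hom}(T-v,K_q)$ is $j$-connected. The subcomplex $Y\simeq\mathrm{Hom}(T,K_q)$ consists of the cells whose lists on $W$ miss some colour. It contains the $j$-skeleton. The $(j+1)$-cells outside $Y$ are those whose lists on $W$ partition the colours and whose other lists are singletons. Call these cells *full*.

Call a full cell *essential* if its boundary is not null-homotopic in $Y$. If a full cell $\sigma$ is inessential, then $Y\cup\sigma$ retracts onto $Y$. Some full cell is essential, since otherwise $Y$ would be a retract of the $j$-connected complex $Y\cup X^{(j+1)}$.

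Until $(*)$ is proved, neighbours are taken in $T-v$. An essential cell $\sigma$ has two properties.

1. Recolouring a vertex outside $W$ with a colour absent from its neighbours' lists gives an essential cell.
2. Let $w,w'\in W$ be distinct, and suppose that $c\in\sigma(w')$ occurs on no neighbour of $w$. Then $|\sigma(w')|\ge2$, and moving $c$ from $w'$ to $w$ gives an essential cell.

To see this, add the new colour at the relevant vertex without deleting anything. This gives a $(j+2)$-cell. Its only facets outside $Y$ are $\sigma$ and the modified cell $\sigma'$, where $\sigma'$ is absent if $\sigma(w')=\{c\}$ in (2). So $\partial\sigma$ bounds a disc in $Y\cup\sigma'$. If $\sigma'$ were absent or inessential, $\sigma$ would be inessential.

**Claim A.** *In an essential cell, for each $i\ne l$, exactly one neighbour $x_{il}$ of $w_l$ has its colour in $\sigma(w_i)$.*

If there were none, we could move the colours of $w_i$ to $w_l$ one at a time, contradicting (2) at the last colour. Uniqueness follows because $w_l$ has $d-1$ neighbours and the other $d-1$ lists on $W$ are disjoint.

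**Claim B.** *The colour of $x_{il}$ does not depend on $l$.*

Suppose that the colour $c$ of $x_{il}$ differs from that of $x_{im}$. By Claim A, $c$ occurs on no neighbour of $w_m$. Move $c$ from $w_i$ to $w_m$. The resulting essential cell violates Claim A for the pair $(i,l)$.

Write $c_i$ for the common colour in Claim B. No colour outside $\{c_1,\dots,c_d\}$ occurs on a neighbour of $W$. Fix $i\ne l$, and use (2) to move all those other colours to $w_i$.

The vertex $x=x_{il}$ is not adjacent to $w_i$, since $c_i\in\sigma(w_i)$. So all neighbours of $x$ now have singleton lists. As $q\ge d+2$, we can recolour $x$ with some $c'\ne c_i$. By (1) and Claim A, $c'$ lies in the list of $w_i$, so $c'\notin\{c_1,\dots,c_d\}$. By Claim B, every $w_m$ with $m\ne i$ now has a neighbour of colour $c'$. That neighbour can only be $x$. Hence $x_{il}$ is independent of $l$, which proves $(*)$.

Finally, $x_1$ has neighbours $w_2,\dots,w_d$ and one further neighbour $y\notin W$. Since $d\ge3$, the vertices $x_2,\dots,x_d$ are at distance two from $x_1$. By $(*)$ at $x_1$, each of them is adjacent to all but one neighbour of $x_1$. As $x_i\not\sim w_i$, we get $x_i\sim y$. Therefore $\{v,x_1,\dots,x_d\}$ and $\{y,w_1,\dots,w_d\}$ span a crown. Since $T$ is connected and $d$-regular, $T\cong\mathrm{Cr}$. ∎

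## 4. From local rules to finite graphs

A *rule* $\mathcal A$ is a contravariant functor from graphs to finite sets. Elements of $\mathcal A(G)$ are *labellings* of $G$, and $\varphi^*$ denotes pullback along $\varphi$. Let $X_{\mathcal A}(T)$ be the simplicial set $n\mapsto\mathcal A(T[n])$.

For an integer $s\ge2$, call a graph *small* if it is connected and has at most $s$ vertices. A rule is *local* if, for some $s$, every compatible family of labellings of the small subgraphs of any graph $G$ comes from a unique labelling of $G$.

The following construction is modelled on the universal graphs for bounded degree of Häggkvist and Hell [12] and of Dreyer, Malon and Nešetřil [6]. The additional property we need is (b).

**Lemma 4.1.** *Let $\mathcal A$ be local and let $D\ge1$. There are a finite graph $H$ and a labelling $u\in\mathcal A(H)$ such that, whenever $\Delta(G)\le D$:*

*(a) every labelling of $G$ equals $\varphi^*u$ for some $\varphi:G\to H$;*

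*(b) if $\varphi^*u=\psi^*u$, then $\varphi$ and $\psi$ lie in the same component of $\mathrm{Hom}(G,H)$.*

*Proof.* Choose $N$ larger than the number of vertices in any ball of radius $2s+2$ in a graph of maximum degree at most $D$.

A vertex of $H$, called a *card*, consists of:

- subgraphs $U_0\subseteq\dots\subseteq U_s$ of $K_{2N}$, where $U_0$ is a single vertex $a$, the *root*;
- compatible labellings $x_B\in\mathcal A(B)$ of the small subgraphs $B\subseteq U_s$ that contain $a$.

Two cards with roots $a\ne a'$ are adjacent if

$$U_i\supseteq U'_{i-1}\cup aa'\quad\text{and}\quad U'_i\supseteq U_{i-1}\cup aa'\qquad(1\le i\le s),$$

and $x_B=x'_B$ whenever both are defined. Here $aa'$ denotes the edge. Taking roots is a homomorphism $\iota:H\to K_{2N}$.

By induction, $\iota$ maps each walk of length at most $i$ starting at a card into that card's $U_i$. So if $E\subseteq H$ is small, every card of $E$ labels $\iota(E)$. These labellings agree because $E$ is connected. Their pullbacks to the various $E$ are compatible and define $u\in\mathcal A(H)$.

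If $\varphi:G\to H$ has root map $\alpha=\iota\varphi$, then for every small $E\subseteq G$ and every $t\in E$,

$$(\varphi^*u)|_E=\alpha^*x^{\varphi(t)}_{\alpha(E)}.\tag{1}$$

For any $\alpha:G\to K_{2N}$, let $V_i^\alpha(t)$ be the image under $\alpha$ of the union of the walks of length at most $i$ from $t$. Call $\varphi$ *reduced* if the graphs on each card $\varphi(t)$ are exactly the $V_i^\alpha(t)$. Call $\alpha$ *generic* if it distinguishes any two vertices at distance at most $2s+2$.

By greedy colouring there is a generic $\alpha_0$ with values in $\{1,\dots,N\}$. Given $y\in\mathcal A(G)$, transport $y$ to the graphs $V_s^{\alpha_0}(t)$. This defines a reduced homomorphism $\varphi_y$ with $\varphi_y^*u=y$, proving (a). By (1), it is the only reduced homomorphism with root map $\alpha_0$ that induces $y$.

For (b) we use two operations. Each preserves both the component and the induced labelling.

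*Shrinking.* Suppose that $\varphi$ and $\psi$ have the same roots, and that each $\varphi(t)$ arises from $\psi(t)$ by shrinking the graphs and restricting the labels. Let $\psi_j$ take $U_0,\dots,U_j$ from $\varphi$ and the remaining graphs from $\psi$, with labels restricted from $\psi$.

The adjacency conditions compare level $i$ of one card with level $i-1$ of the other. If level $i$ comes from $\varphi$ in either $\psi_j$ or $\psi_{j+1}$, then level $i-1$ comes from $\varphi$ in both. Hence $\psi_j$ and $\psi_{j+1}$ are adjacent homomorphisms. This joins $\psi_0=\psi$ to $\psi_s=\varphi$. In particular, every homomorphism can be reduced.

*Changing a root.* Let $\varphi$ be reduced, let $t\in G$, and let $b$ be *fresh* at $t$, meaning that $b$ is not a root within distance $2s+2$ of $t$. Add a twin $t^+$ of $t$ to obtain $G^+$. Extend $\alpha$ to $\alpha^+$ by $t^+\mapsto b$. Let $w\mapsto\bar w$ be the folding $G^+\to G$. Let $\pi$ send $b$ to $\alpha(t)$ and fix all other vertices of $K_{2N}$.

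If $\bar w$ is within distance $s+1$ of $t$, then $\pi$ maps $V_i^{\alpha^+}(w)$ homomorphically onto $V_i^\alpha(\bar w)$. Give $w$ the card with graphs $V_i^{\alpha^+}(w)$ and labels

$$x_B=\pi^*x^{\varphi(\bar w)}_{\pi(B)}.$$

At distance at least $s+1$, keep the old card. The two prescriptions agree at distance exactly $s+1$. Each respects adjacency, so together they define a homomorphism $\psi:G^+\to H$.

The restriction $\psi|_G$ shrinks to $\varphi$. Replacing its value at $t$ by $\psi(t^+)$ changes a single vertex, and by (1) it preserves the induced labelling. Now reduce again. The root at $t$ has become $b$, and the other roots are unchanged.

To prove (b), let $\varphi^*u=y$. Reduce $\varphi$, and give each vertex in turn a fresh root in $\{N+1,\dots,2N\}$. Then give each $t$ in turn the root $\alpha_0(t)$, which is fresh at that moment. The result is $\varphi_y$. ∎

**Theorem 4.2.** *Let $\mathcal A$ be local, $d\ge1$ and $k\ge0$. There is a finite graph $H$ with $\mathcal A(H)\ne\emptyset$ such that, whenever $\Delta(T)\le d$:*

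- *$\mathrm{Hom}(T,H)$ is nonempty exactly when $\mathcal A(T)$ is nonempty;*
- *if $X_{\mathcal A}(T)$ is $k$-connected, then so is $\mathrm{Hom}(T,H)$.*

*Proof.* Apply Lemma 4.1 with $D=3^{k+1}d$. The first assertion is immediate.

Suppose that $X_{\mathcal A}(T)$ is $k$-connected, and let $0\le j\le k$. Let $L_n$ be the standard triangulation of the grid of spacing $1/n$ in $[0,1]^{j+1}$. Then $\Delta(T\times L_n^\circ)\le D$ for all $n$.

By simplicial approximation, any map $S^j\to\mathrm{Cl}(T,H)$ is represented by some $\varphi:T\times(\partial L_m)^\circ\to H$. After ordering the vertices, $\varphi^*u$ gives a simplicial map $\partial L_m\to X_{\mathcal A}(T)$. It extends over $L_m$ with values in the $k$-connected Kan complex $\mathrm{Ex}^\infty X_{\mathcal A}(T)$.

Consequently there are an iterated barycentric subdivision $L'$ of $L_m$ and compatible labellings $y_\sigma\in\mathcal A(T\times\sigma^\circ)$ for the simplices $\sigma$ of $L'$. On the boundary, these are pulled back from $\varphi^*u$ along the last-vertex map $\lambda:\partial L'\to\partial L_m$.

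Send each vertex of $L_n$ to a vertex of $L'$ at which its barycentric coordinate is largest. For large $n$, uniform continuity shows that this is a simplicial approximation

$$\rho:(L_n,\partial L_n)\to(L',\partial L')$$

of the identity, and that it maps every connected set of at most $s$ vertices into one simplex. By locality, the $y_\sigma$ pull back to a labelling of $T\times L_n^\circ$. By Lemma 4.1(a), this labelling is $\psi^*u$ for some $\psi:T\times L_n^\circ\to H$.

On $T\times(\partial L_n)^\circ$, the homomorphisms $\psi$ and $\varphi\circ(1\times\lambda\rho)$ induce the same labelling. By Lemma 4.1(b), they define homotopic maps $\partial L_n\to\mathrm{Cl}(T,H)$. The first extends over $L_n$, and $\lambda\rho$ is homotopic to the identity of the sphere. So the original map is null-homotopic. ∎

In both applications, a labelling of $G$ determines a proper $q$-colouring of $G$. Then $\mathcal A(H)\ne\emptyset$ gives $\chi(H)\le q$.

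## 5. Proof of Theorem 1

Put $q=d+k+1$. For a triangle-free graph $G$ and a homomorphism $g:\mathrm{Cr}\to G$, define

$$A(g)=\{g(a_0),\dots,g(a_d)\},\qquad S(g)=\{v: v\sim g(a_i)\text{ for all but at most one index }i\}.$$

Any two members of $A(g)$ have a common neighbour, so $A(g)$ is independent.

Form $\Gamma G$ from $G$ by adding a vertex for each $g\in\hom(\mathrm{Cr},G)$. Join $g$ to all of $S(g)$. Join $g$ to $g'$ when $A(g)\subseteq S(g')$ and $A(g')\subseteq S(g)$. No loops arise, because $A(g)$ is independent. Composition of homomorphisms makes $\Gamma$ a functor. Set

$$\mathcal A(G)=\begin{cases}\hom(\Gamma G,K_q)&\text{if $G$ is triangle-free,}\\ \emptyset&\text{otherwise.}\end{cases}$$

This rule is local with $s=4(d+1)$. Indeed, triangles are small, each vertex of $\Gamma G$ lies in $\Gamma B$ for a unique minimal small $B\subseteq G$, and each edge of $\Gamma G$ lies in $\Gamma B$ for some small $B$.

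By Theorem 4.2, it suffices to show that $X_{\mathcal A}(T)$ is $k$-connected when $T$ is triangle-free and $\Delta(T)\le d$. Disjoint unions give products, so assume that $T$ is connected.

Define the layer of $g:\mathrm{Cr}\to T[n]$ to be the layer of $g(a_0)$. We will fold the graphs $\Gamma(T[n])$ naturally in $n$. Such a folding $r$ induces a homotopy equivalence between the simplicial sets of $q$-colourings. Explicitly, for a monotone $\theta:\{0,\dots,n\}\to\{0,1\}$, precompose a colouring with the map that equals $r$ on the layers in $\theta^{-1}(1)$ and equals the identity elsewhere. This is a simplicial homotopy.

Let $\bar g$ be the projection of $g$ to $T$. Call $g$ *degenerate* if $S(\bar g)\subseteq N(\bar g(a_i))$ for some $i$. In that case, choose the least such $i$ and put $r(g)=g(a_i)$.

Every neighbour of $g$ in $T[n]$ is adjacent to $g(a_i)$. If $g'\sim g$, then $g(a_i)\in S(g')$, so $g'$ is also adjacent to $g(a_i)$. Thus $r$ is a natural folding that removes all degenerate vertices.

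Suppose that some $g$ is nondegenerate. For each $i$ there is then a vertex $v_i\in T$ adjacent to $\bar g(a_l)$ exactly when $l\ne i$. Hence the $\bar g(a_i)$ are distinct, and so are the $v_i$. The two sets are disjoint because $A(\bar g)$ is independent. So $T$ contains a crown, and therefore $T\cong\mathrm{Cr}$.

If $T\not\cong\mathrm{Cr}$, it follows that $X_{\mathcal A}(T)\simeq\mathrm{Hom}(T,K_q)$. This is $k$-connected by Theorem 4.

If $T=\mathrm{Cr}$, then $A(\bar g)$ and $S(\bar g)$ are the two sides of $T$ for every nondegenerate $g$. So the graph left after the first folding is bipartite, and each remaining $g$ is adjacent to the whole opposite side. The identity of $\mathrm{Cr}$ and the swap $a_i\leftrightarrow b_i$, placed in each layer, span a copy of $K_2[n]$. Send every vertex to the vertex of this copy with the same side and layer. This is a second natural folding. Therefore

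$$X_{\mathcal A}(\mathrm{Cr})\simeq\mathrm{Hom}(K_2,K_q)\simeq S^{q-2},$$

using [1] for the last equivalence. This sphere is $k$-connected. ∎

## 6. Proof of Theorem 2

Fix $d\ge4$ and $k\ge12d$, and put

$$h=\lfloor 2d/3+4\sqrt d\rfloor,\qquad q=k+h+3.$$

We first construct a $q$-colourable graph $Z$ for which the homotopy groups of $\mathrm{Hom}(T,Z)$ through degree $k$ are finite and depend only on bounded pieces of $T$. These two properties let a local rule kill them.

For a graph $J$, let $I(J)$ be the augmented chain complex of its independence complex, graded by the *number of vertices* of an independent set.

### 6.1. Bicliques and clusters

A *biclique* of a triangle-free graph $T$ is a vertex set inducing a complete bipartite graph with both sides nonempty. Let $\mathcal B(T)$ be the cochain complex over $\mathbb F_2$ with a basis element of degree $|S|$ for each biclique $S$. The differential sends $S$ to the sum of the bicliques obtained by adding one vertex. For a subgraph $T'\subseteq T$, restriction $\mathcal B(T)\to\mathcal B(T')$ is a surjective cochain map.

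**Lemma 6.1.** *Let $T$ be triangle-free with $\Delta(T)\le d$. There is a subgraph $T^*$, whose components have at most $d^7$ vertices, such that*

$$H^p\mathcal B(T')\longrightarrow H^p\mathcal B(T'\cap T^*)$$

*is an isomorphism for every subgraph $T'\subseteq T$ and every $p>h$.*

*Proof.* Put $\delta=\lceil\sqrt d\rceil$ and $b=\lfloor2(d+2\delta)/3\rfloor+1$. A *block* is a pair of disjoint vertex sets $A,B$, each of size at least $b$, such that every vertex of either set has at most $\delta$ non-neighbours in the other. Since $b>2\delta$, a block induces a graph of diameter at most three.

Suppose that two blocks meet, and name their sides so that $A\cap A'\ne\emptyset$. Counting the neighbours of a common vertex gives

$$|B\cap B'|\ge|B|+|B'|-2\delta-d>|B|/2.$$

A vertex of $B\cap B'$ then gives $|A\cap A'|>|A|/2$. Thus two blocks that meet a third block also meet each other, and meeting is an equivalence relation.

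For each equivalence class, take the subgraph induced on the union of its blocks. Let $T^*$ be the disjoint union of these subgraphs. Its components have diameter at most six, hence at most $d^7$ vertices.

Delete the edges of $T'$ outside $T^*$ one at a time. Consider the deletion of $uv$, with neighbourhoods taken in the current graph. Let $J$ be the bipartite graph of *non-adjacent* pairs between $N(v)-u$ and $N(u)-v$. The kernel of restriction is spanned by the bicliques containing $u$ and $v$. It is the $\mathbb F_2$-dual of $I(J)$, shifted up by two.

We claim that, for each induced subgraph $J'$ of $J$, the homology of $I(J')$ over $\mathbb F_2$ vanishes above degree

$$b-1+\frac{|V(J')|}{\delta+2}.$$

For a vertex $x$ with closed neighbourhood $N[x]$, the quotient $I(J')/I(J'-x)$ is $I(J'-N[x])$ shifted up by one. If some $x$ has degree greater than $\delta$, the claim follows from this by induction.

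Otherwise one side of $J'$ has fewer than $b$ vertices. If not, its two sides together with $u$ and $v$ would form a block, and $uv$ would lie in $T^*$. Apply the same exact sequence repeatedly to the vertices of the smaller side. Each step removes at least one of them and shifts the degree by at most one. For an edgeless graph there is no homology in positive degrees. This proves the claim.

The kernel therefore has no cohomology above degree

$$b+1+\frac{2(d-1)}{\delta+2}\le\frac{2d}3+\frac{10}3\sqrt d+\frac43\le\frac{2d}3+4\sqrt d.$$

The long exact sequence completes the proof. ∎

### 6.2. A target with finite homotopy groups

Let $\tau$ transpose the colours $1$ and $2$. The vertices of $Z$ are the sequences $c:\mathbb Z\to\{1,\dots,q\}$ with $c(i+7)=\tau c(i)$. Two sequences $c,c'$ are adjacent if $c(i)\ne c'(j)$ whenever $|i-j|\le1$. The graph $Z$ is finite, and $c\mapsto c(0)$ is a proper $q$-colouring.

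**Lemma 6.2.** *If $T$ is triangle-free and $\Delta(T)\le d$, then $\mathrm{Hom}(T,Z)$ is simply connected, and*

$$H_i(\mathrm{Hom}(T,Z);\mathbb Z)\cong H^{q-1-i}\mathcal B(T)\qquad(2\le i\le k+1).$$

*These isomorphisms commute with restriction to spanning subgraphs.*

*Proof.* Since $3(d+2)<q$, any $d+2$ vertices of $Z$ have a common neighbour. Lemma 2.1 gives simple connectivity.

Put $G=T\times C_7^\circ$. It is triangle-free and has maximum degree at most $3d$. Let $\widetilde G=T\times C_{14}^\circ$, a double cover of $G$. Let $\widehat G\to G$ be the $q$-fold cover consisting of $\widetilde G$ and $q-2$ copies of $G$.

A homomorphism $T\to Z$ is an independent set of $\widehat G$ with one vertex in each fibre. Two such homomorphisms are adjacent exactly when their union is independent. As in Section 2, $\mathrm{Hom}(T,Z)$ is therefore equivalent to the polyhedral complex $\Omega$ whose cells are the independent sets meeting every fibre.

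We use a variant of the support filtration of Babson and Kozlov [2]. For $S\subseteq V(G)$, put

$$M(S)=I(\widehat G|S)=I(G|S)^{\otimes(q-2)}\otimes I(\widetilde G|S),$$

where a cover is restricted to the preimage of $S$. Form the double complex $\bigoplus_S M(S)$, with $M_p(S)$ in total degree $p-|S|$. Its second differential is the signed sum of the inclusions $M(S)\to M(S\cup\{v\})$.

An independent set with projection $S_0$ occurs once for each $S\supseteq S_0$. These occurrences form an exact complex for the second differential unless $S_0=V(G)$. Hence the total complex computes the cellular homology of $\Omega$.

Now take the spectral sequence that first computes $H_*M(S)$. There are three cases.

- If $S=\emptyset$, the contribution has total degree zero.
- If $S$ is a biclique, then $I(G|S)$ has homology $\mathbb Z$, in degree one. The projection of $S$ to $C_7$ lies in an arc of at most four vertices, so $\widetilde G|S$ consists of two copies of $G|S$. Thus $M(S)$ has homology $\mathbb Z$, in degree $q$.
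- Otherwise the complement of $G|S$ is connected, because $G$ is triangle-free. So the homology of $I(G|S)$ starts in degree at least two.

In the third case we also use the following bound [10]: the independence complex of an $n$-vertex graph of maximum degree at most $\Delta$ is $(\lfloor(n-1)/(2\Delta)\rfloor-1)$-connected. The homology of $I(G|S)$ therefore starts in degree at least $\eta=\max(2,|S|/(6d))$. By the Künneth theorem, $S$ contributes only in total degrees at least

$$(q-2)\eta-|S|\ge2(q-2-6d)\ge k+3.$$

Consequently $H_i(\Omega)\cong H^{q-i}(E)$ for $2\le i\le k+1$. Here $E$ is the cochain complex with a summand $H_qM(S)\cong\mathbb Z$ in degree $|S|$ for each biclique $S$ of $G$.

Filter $E$ by the size of the projection $\bar S\subseteq V(T)$, which is a biclique of $T$. The bicliques over a fixed $\bar S$ are the cells of $\mathrm{Hom}(T|\bar S,C_7^\circ)$. Their graded piece is the cellular cochain complex with local coefficients $H_qM(S)$, shifted up by $|\bar S|$. By folding,

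$$\mathrm{Hom}(T|\bar S,C_7^\circ)\simeq\mathrm{Hom}(K_2,C_7^\circ)\simeq S^1.$$

The last equivalence holds because $\mathrm{Hom}(K_2,-)$ is equivalent to the neighbourhood complex [1], which here is a Möbius band.

Going once around this circle exchanges the two sheets of $\widetilde G|S$. It therefore swaps two tensor factors of degree one, and acts on $H_qM(S)$ by $-1$. So the cohomology of the graded piece is a single $\mathbb Z/2$, in degree $|\bar S|+1$.

The next differential, from $\bar S$ to a biclique $\bar S\cup\{t\}$, is induced up to sign by the restriction map that forgets $t$. That map is a homotopy equivalence by folding. Thus $H^p(E)\cong H^{p-1}\mathcal B(T)$.

Passing to a spanning subgraph enlarges each $M(S)$ and respects both filtrations. This gives naturality. ∎

### 6.3. The low homotopy groups are local

Put $R=d^7$. Call $T$ *admissible* if $\Delta(T)\le d$ and $T$ has no odd cycle of length at most $2R+1$. A *patch* is a connected admissible graph with at least one edge and radius at most $R$. Patches are bipartite, and there are finitely many up to isomorphism.

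Let $\mathcal C$ be a skeleton of the category of the graphs $B[n]$, where $B$ is a patch and $0\le n\le k+1$, with all homomorphisms as morphisms. This category is finite.

For a contravariant functor $F$ from $\mathcal C$ to Kan complexes, put

$$F^\sharp(G)=\operatorname*{holim}_{(B\to G)\in(\mathcal C/G)^{\mathrm{op}}}F(B).$$

We use the Bousfield–Kan homotopy limit [4, Chapter XI]. An $n$-simplex assigns to each chain $B_0\to\dots\to B_p\to G$ a map $\Delta^n\times\Delta^p\to F(B_0)$, compatibly with faces and degeneracies. Homotopy limits of Kan complexes are Kan, and they preserve objectwise weak equivalences. Restriction to a subcategory is a Kan fibration, as one sees by adding the remaining nondegenerate chains in order of length.

Let

$$P(G)=\operatorname{cosk}_{k+1}\operatorname{Sing}|X_Z(G)|$$

be the functorial Postnikov truncation. The map $X_Z(G)\to P(G)$ is an isomorphism on $\pi_i$ for $i\le k$, and the higher homotopy groups of $P(G)$ vanish.

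For admissible $T$, Lemma 6.2 and Serre's form of the Hurewicz theorem show that $P(T)\simeq P(T[n])$ is simply connected with finite homotopy groups. Also $q-1-i>h$ for $i\le k+1$. So Lemmas 6.1 and 6.2 and the relative Hurewicz theorem give

$$P(T')\xrightarrow{\ \simeq\ }P(T'\cap T^*)\qquad\text{for all }T'\subseteq T.\tag{2}$$

Isolated vertices can be ignored here, since they contribute contractible factors.

**Lemma 6.3.** *If $T$ is admissible and $m\le k+1$, then $P(T[m])\to P^\sharp(T[m])$ is a weak equivalence.*

*Proof.* Let $\mathcal S$ be the poset of patches contained in $T$. The functor $\mathcal S\to\mathcal C/T[m]$ given by $B\mapsto B[m]$ has a left adjoint, which takes the image in $T$. By cofinality and folding, it suffices to show that $P(T)\to\operatorname{holim}_{\mathcal S^{\mathrm{op}}}P$ is a weak equivalence.

Let $\mathcal S_0\subseteq\mathcal S$ consist of the patches in $T^*$. By the choice of $R$, these are all the connected subgraphs of $T^*$ that have an edge. For any $T'\subseteq T$, the poset $\{B\in\mathcal S_0:B\subseteq T'\}$ is a disjoint union of posets with greatest elements. Those elements are the nontrivial components of $T'\cap T^*$. Hence (2) gives

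$$P(T')\xrightarrow{\ \simeq\ }\operatorname*{holim}_{B\in\mathcal S_0,\ B\subseteq T'}P(B).$$

For $T'\in\mathcal S$, this says that $P|_{\mathcal S}$ is the homotopy right Kan extension of $P|_{\mathcal S_0}$. Their homotopy limits therefore agree. The case $T'=T$ identifies this limit with $P(T)$. ∎

### 6.4. Killing the groups

For $B\in\mathcal C$, let $\bar B\cong K_2$ be the quotient that identifies each side of $B$ to a vertex. Put $Q(B)=P(\bar B)$. This is a functor with a natural map $Q\to P$. Each $Q(B)$ is contractible by Lemma 6.2, since $\mathcal B(K_2)$ is concentrated in degree two.

A homomorphism $x:B\to Z$ determines a vertex of $P(B)$. Let $\Phi(B,x)$ be the homotopy fibre of $Q(B)\to P(B)$ over that vertex. This is a contravariant diagram on the finite category $\mathcal C/Z$. Its values are connected Kan complexes whose homotopy groups are finite and vanish above degree $k$.

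We replace $\Phi$ by a diagram with finitely many simplices in each dimension. Construct $\Phi'\subseteq\Phi$ by induction on the dimension $n$. For each object and each map of $\partial\Delta^n$ into the part already constructed, choose one filler in $\Phi$ from every homotopy class relative to the boundary. There are finitely many classes. Add these fillers, their images under all morphisms, and the degeneracies of lower simplices.

Every simplex of $\Phi$ with boundary in $\Phi'$ is then homotopic, relative to its boundary, to a simplex of $\Phi'$. As in the construction of minimal complexes, each value of $\Phi'$ is a deformation retract of the corresponding value of $\Phi$, and is therefore Kan. Put $\Psi=\operatorname{cosk}_{k+1}\Phi'$. We have objectwise weak equivalences $\Phi\leftarrow\Phi'\to\Psi$.

Define $\mathcal A(G)=\emptyset$ if $G$ has an odd cycle of length at most $2R+1$. Otherwise, a labelling of $G$ is a homomorphism $x:G\to Z$ together with a vertex of

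$$\operatorname*{holim}_{(B\to G)\in(\mathcal C/G)^{\mathrm{op}}}\Psi(B,x|_B).\tag{3}$$

Such a vertex is determined by its values on chains of length at most $k+1$, so $\mathcal A(G)$ is finite. Each chain lies over a unique minimal subgraph of $G$, namely the image of its last object. That subgraph is connected and of bounded size. So $\mathcal A$ is a local rule.

By Theorem 4.2, the next lemma completes the proof of Theorem 2.

**Lemma 6.4.** *If $T$ is admissible, then $X_{\mathcal A}(T)$ is $k$-connected.*

*Proof.* Let $W_m$ be the disjoint union of the spaces (3) over all $x:T[m]\to Z$. Then $W$ is a bisimplicial set, and $X_{\mathcal A}(T)$ is its row of vertices $m\mapsto(W_m)_0$.

*Step 1: $X_{\mathcal A}(T)\simeq\operatorname{diag}W$.* We claim that evaluation at the first vertex, $(W_\bullet)_n\to(W_\bullet)_0$, is a trivial Kan fibration.

A lifting problem for $\partial\Delta^m\subset\Delta^m$ specifies some $x:T[m]\to Z$, a vertex of (3), and compatible $n$-simplices over the faces of $x$. These $n$-simplices glue to an $n$-simplex of the homotopy limit over the subcategory of maps $B\to T[m]$ that miss a layer. Restriction to this subcategory is a Kan fibration. Lifting against $\Delta^0\subset\Delta^n$ solves the problem.

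Thus the degeneracy maps from the row of vertices to the other rows are weak equivalences. Taking diagonals proves Step 1.

*Step 2: comparison with $P$.* Write $X_m=\hom(T[m],Z)$, regarded as a discrete space. Homotopy limits commute with homotopy fibres. Replacing $\Psi$ by $\Phi$ therefore gives, naturally in $m$,

$$W_m\simeq X_m\times^h_{P^\sharp(T[m])}Q^\sharp(T[m]).$$

Each $Q^\sharp(T[m])$ is contractible. Choose vertices $y\in Q^\sharp(T)$ and $p\in P(T)$. By Lemma 6.3, $P^\sharp(T)$ is a connected Kan complex, so their images are joined by an edge. Pull back $y$, $p$ and this edge along the projections $T[m]\to T$. We obtain natural equivalences

$$W_m\simeq X_m\times^h_{P^\sharp(T[m])}\{y\}\simeq X_m\times^h_{P^\sharp(T[m])}\{p\}.$$

The last space receives a natural map from

$$W'_m=X_m\times^h_{P(T[m])}\{p\}.$$

By Lemma 6.3, this map is a weak equivalence for $m\le k+1$. The map of diagonals is therefore an isomorphism on homotopy groups through degree $k$.

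*Step 3: $\operatorname{diag}W'$ is $k$-connected.* The diagonal preserves levelwise homotopy fibre sequences whose bases are connected [3, Theorem B.4]. So $\operatorname{diag}W'$ is the homotopy fibre of the composite

$$X_Z(T)\longrightarrow\operatorname{diag}X_Z(T[\bullet])\longrightarrow\operatorname{diag}P(T[\bullet]).$$

The first map is a weak equivalence: in row $n$ it is the folding equivalence $X_Z(T)\to X_Z(T[n])$. Again by folding, the second map is equivalent to the Postnikov map $X_Z(T)\to P(T)$. Its homotopy fibre is $k$-connected. ∎

## 7. Proof of Theorem 3

We use long cycles to model loops, in the spirit of Schultz [18]. Let $k\ge1$, and suppose that $\mathrm{Hom}(T,H)$ is $k$-connected for all bipartite $T$ with $\Delta(T)\le2D$. We show that it is $(k+1)$-connected for all bipartite $T$ with $\Delta(T)\le D$.

Let such a $T$ have sides $A,B$, and put $Y=\mathrm{Cl}(T,H)$. Compose a given map $S^{k+1}\to Y$ with a degree-one map from $S^k\times S^1$, obtaining $g:S^k\times S^1\to Y$. By the Hurewicz theorem, it suffices to show that $g$ is zero on $H_{k+1}$.

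Take a fine triangulation $K$ of $S^k$, and subdivide $S^1$ as a long cycle $C_{2m}$. For vertices $p\in K$ and $i\in C_{2m}$, let $\varphi_{p,i}$ be a vertex of $Y$ with largest barycentric coordinate at $g(p,i)$. Choose the subdivisions so fine that, for every point $z$ of a cell $\sigma\times[i,i+1]$, the smallest simplex containing $g(z)$ contains all $\varphi_{p,i'}$ with $p\in\sigma$ and $|i'-i|\le2$.

Let $T'$ be the subgraph of $T\times C_{2m}$ induced on $(A\times\text{even})\cup(B\times\text{odd})$. It is bipartite and has maximum degree at most $2D$. The homomorphisms

$$\psi_p(t,i)=\varphi_{p,i}(t)$$

define a map $K\to\mathrm{Cl}(T',H)$. By hypothesis, this map extends over a ball.

Let $\lambda_i:T\to T'$ send $t$ to whichever of $(t,i)$ and $(t,i+1)$ lies in $T'$. Consecutive $\lambda_i$ are adjacent, so they form a loop in $\mathrm{Cl}(T,T')$. Composition, extended bilinearly, gives a map $g':S^k\times S^1\to Y$ with $g'(p,i)=\psi_p\lambda_i$. It extends over the product of the ball with $S^1$, so it is zero on $H_{k+1}$.

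At each vertex of $T$, the homomorphism $\psi_p\lambda_i$ agrees with $\varphi_{p,i}$ or $\varphi_{p,i+1}$. Hence $g(z)$ and $g'(z)$ always lie in a common simplex of $Y$. So $g\simeq g'$, which proves the claim.

Now let $H$ be as in the definition of $f(d,k)$, and put $j=\lfloor\log_2d\rfloor$. Every bipartite graph maps to $H$. Applying the claim $j$ times shows that $\mathrm{Hom}(K_2,H)$ is $(k+j)$-connected. Lovász's theorem gives $\chi(H)\ge k+j+3$. ∎
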